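\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\def\M{{\cal M}}
\def\N{{\cal N}}
\def\Lie{{\cal L}}
\def\K{\mathbb{K}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\medskip\noindent\underline{#1}\par\nopagebreak\smallskip\noindent}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\centerline{{\Large\bf A short proof of Strachan's theorem}}
\smallskip
\centerline{{\Large\bf on natural Frobenius submanifolds}}

\vspace{.4in}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{{\bf Abstract}}

\vspace{.2in}
{\small
\hskip 5mm\parbox{4.5in}{Strachan proved that a flat submanifold of a Frobenius manifold is again a
Frobenius manifold if it is tangent to the unity and Euler fields and its tangent spaces are
closed under multiplication. A short, self-contained proof is given. Beyond calculus it uses one
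fact, twice: a three-index array which is symmetric in its first two indices and skew in its last
two is zero. No connection, normal frame or curvature equation is required. Examples show that
such a submanifold may have a curved normal bundle, and that its Euler field, which is always
linear, need not be diagonalizable.}}

\bigskip

\section{Introduction}

On a plane inside a Frobenius manifold a candidate prepotential is found by restricting the ambient
one, as in Zuber's work on Coxeter groups [Z]. This fails on a submanifold which is intrinsically
flat but bent, because its flat coordinates are nonlinear functions of the ambient ones. Strachan
[S1, Theorem 3] showed that three tangency conditions nevertheless make such a submanifold a
Frobenius manifold. This note gives an elementary proof of that theorem.

The argument in [S1] uses a normal frame and the Gauss--Codazzi equations. In [S2], where curved
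submanifolds are allowed, the axioms are approached through Hertling's results on $F$-manifolds [H]
and the curvature of the extended connection. Lin [L] gave two further proofs, as part of a more
general criterion in which the unity and Euler fields need not be tangent. The first goes through
Saito structures. The second checks the axioms by means of the Gauss and Weingarten formulae, and
is the closest to the proof below; the two are compared in section 5.

The individual ingredients used here have antecedents. Lemma 1 is the classical `braid lemma'
behind the uniqueness of the Levi-Civita connection, and its application to homothetic vector fields
is equally classical. The cancellation in (\ref{dc}) occurs in [S1] and, in invariant form, in step
F3 of [L]. The idea of restricting Lie derivative identities directly is in [S2, section 2], and the
treatment of the unity is a coordinate form of an observation in [R]. The point of this note is
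that Lemma 1 supplies all the geometry which these steps need, so that the rest of the apparatus
may be discarded.

Section 2 fixes the definitions and section 3 contains the proof. Two examples, which bear on the
scope of the theorem, are given in section 4.

\section{Frobenius manifolds and induced structures}

All statements are local. The ground field $\K$ is $\mathbb{R}$ or $\mathbb{C}$, and functions are
accordingly smooth or holomorphic. Let $\M$ be a domain in $\K^m$ with coordinates $t^i$ and a
constant nondegenerate symmetric bilinear form $\eta=\ip{\,}{\,}$. For a function $F$ on $\M$, write
$D^kF$ for the symmetric $k$-linear form of its $k$-th partial derivatives, and define $c$ and a
commutative multiplication $\circ$ by
\[
c(X,Y,Z)=D^3F(X,Y,Z)=\ip{X}{Y\circ Z}\,.
\]
Following [D, S1], $\M$ is a Frobenius manifold with prepotential $F$ if these conditions hold:

\begin{itemize}
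\item Normalization: $c(e,X,Y)=\ip{X}{Y}$, where $e=\partial/\partial t^1$. Thus $e$ is the unity.
\item Associativity: the multiplication $\circ$ is associative.
\item Homogeneity: there are constants $d_1,d_F$ and a vector field $E$, linear in the sense that
$E^i=q^i_jt^j+r^i$ with constant coefficients, such that $[e,E]=d_1e$ and $E(F)-d_FF$ is a
polynomial of degree at most two.
\end{itemize}

\noindent In [S1] it is also assumed that $\eta$ is antidiagonal and that $(q^i_j)$ is diagonal
with $d_1=1$. These assumptions will not be needed.

For any linear field $E$ the product rule gives $D^3(E(F))=\Lie_Ec$. The homogeneity of $F$ is
therefore equivalent to the first of the equations
\begin{equation}
\Lie_Ec=d_F\,c\,,\qquad\qquad \Lie_E\eta=(d_F-d_1)\,\eta\,,
\label{scaling}
\end{equation}
and the second follows from the first because $\eta=c(e,\cdot,\cdot)$ and $\Lie_Ee=-d_1e$.

\bigskip

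\noindent{\bf Definition} A submanifold $\N\subset\M$ is {\it flat} if it has local parametrizations
$t=t(\tau^1,\ldots,\tau^n)$ for which the matrix
\[
\eta_{\alpha\beta}=\ip{X_\alpha}{X_\beta}\,,\qquad X_\alpha=\partial_\alpha t\,,\qquad
\partial_\alpha=\partial/\partial\tau^\alpha\,,
\]
is constant and nondegenerate. The $\tau^\alpha$ are then called flat coordinates.

\bigskip

\noindent The structures induced on $\N$ are the restrictions $\eta_\N$ and $c_\N$ of the tensors
$\eta$ and $c$, together with the orthogonal projections onto $T\N$ of $e$, of $E$, and of products
of tangent vectors.

\bigskip

\noindent{\bf Definition} [S1] A flat submanifold $\N$ is a {\it natural Frobenius submanifold} if
its tangent spaces are closed under $\circ$ and the induced structures, written in flat
coordinates, are those of a Frobenius manifold.

\section{Natural Frobenius submanifolds}

\begin{lemma}
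If $S_{\alpha\beta\gamma}=S_{\beta\alpha\gamma}=-S_{\alpha\gamma\beta}$ for all values of the
indices, then $S=0$.
\end{lemma}

\noindent{\bf Proof~} Applying the two symmetries alternately,
\[
S_{\alpha\beta\gamma}=S_{\beta\alpha\gamma}=-S_{\beta\gamma\alpha}=-S_{\gamma\beta\alpha}
=S_{\gamma\alpha\beta}=S_{\alpha\gamma\beta}=-S_{\alpha\beta\gamma}\,.\eqno\square
\]

\begin{theorem}[Strachan]
Suppose that $\M$ is a Frobenius manifold and $\N\subset\M$ is flat. If, at every point of $\N$,
\[
e\in T\N\,,\qquad T\N\circ T\N\subset T\N\,,\qquad E\in T\N\,,
\]
then $\N$ is a natural Frobenius submanifold, with the same constants $d_1$ and $d_F$.
\end{theorem}

\noindent{\bf Proof~} By hypothesis no projections are needed. In particular each tangent space of
$\N$ is a subalgebra, and so is associative. Take flat coordinates and put
$X_{\alpha\beta}=\partial_\alpha\partial_\beta t$. The array $\ip{X_{\alpha\beta}}{X_\gamma}$ is
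symmetric in $\alpha,\beta$, and it is skew in $\beta,\gamma$ because
$\partial_\alpha\ip{X_\beta}{X_\gamma}=0$. By Lemma 1 it vanishes, so
\begin{equation}
\ip{X_{\alpha\beta}}{V}=0\qquad\mbox{for every }V\in T\N\,.
\label{key}
\end{equation}

\step{The prepotential}
Differentiating $c_{\alpha\beta\gamma}=D^3F(X_\alpha,X_\beta,X_\gamma)$ gives
\begin{equation}
\begin{split}
\partial_\delta c_{\alpha\beta\gamma}={}&D^4F(X_\delta,X_\alpha,X_\beta,X_\gamma)\\
&+\ip{X_{\delta\alpha}}{X_\beta\circ X_\gamma}+\ip{X_{\delta\beta}}{X_\gamma\circ X_\alpha}
+\ip{X_{\delta\gamma}}{X_\alpha\circ X_\beta}\,.
\end{split}
\label{dc}
\end{equation}
The products are tangent, so the second line is zero by (\ref{key}). Thus
$\partial_\delta c_{\alpha\beta\gamma}$ is symmetric in all four indices, and the Poincar\'e lemma,
applied three times, gives a function $F_\N$ with
$c_{\alpha\beta\gamma}=\partial_\alpha\partial_\beta\partial_\gamma F_\N$.

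\step{The unity}
Since $e$ is constant and tangent, $\partial_\alpha\ip{X_\beta}{e}=\ip{X_{\alpha\beta}}{e}=0$ by
(\ref{key}). So $e$ has constant components in the $\tau$-coordinates, and after a linear change of
these $e=\partial/\partial\tau^1$. Then $c_{1\alpha\beta}=c(e,X_\alpha,X_\beta)=\eta_{\alpha\beta}$.

\step{The Euler field}
Lie differentiation along a field tangent to $\N$ commutes with restriction to $\N$. Hence
$[e,E]=d_1e$ and both equations (\ref{scaling}) hold on $\N$. With $E|_\N=E^\sigma X_\sigma$ and
$E_\gamma=\eta_{\gamma\sigma}E^\sigma$, the second of these equations reads
\[
\partial_\beta E_\gamma+\partial_\gamma E_\beta=(d_F-d_1)\,\eta_{\beta\gamma}\,.
\]
The right side is constant, so $\partial_\alpha\partial_\beta E_\gamma$ is skew in $\beta,\gamma$ as
well as symmetric in $\alpha,\beta$. By Lemma 1 it vanishes, and $E|_\N$ is linear in $\tau$. The
first equation, $\Lie_Ec_\N=d_F\,c_\N$, now says that the third derivatives of $E(F_\N)-d_FF_\N$
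are zero. This is the homogeneity of $F_\N$.\hfill$\square$

\bigskip

Taylor's formula makes the prepotential explicit. On a ball about $\tau=0$, and up to quadratic
terms,
\[
F_\N(\tau)=\frac12\int_0^1(1-s)^2\,D^3F|_{\gamma(s)}(\dot\gamma,\dot\gamma,\dot\gamma)\,ds\,,
\qquad\gamma(s)=t(s\tau)\,.
\]
If $\N$ is a plane then $\gamma$ is a straight line, and this reduces to $F|_\N$.

\subsection{The intersection form}

The supplement to the theorem in [S1, section 4.1] also follows at once. When covectors are
identified with vectors by means of $\eta$, the intersection form becomes
\[
g(X,Y)=c(E,X,Y)=\ip{E\circ X}{Y}\,.
\]
If $X$ is tangent to $\N$ then so is $E\circ X$. Hence $g(X,Y)=0$ for normal $Y$, while
$g(X,Y)=c_\N(E,X,Y)$ for tangent $Y$. So $g$ is block diagonal along $\N$, and its tangential
block is the intersection form of $\N$.

\section{Cylinders over flat submanifolds}

This section is not used in the proof. Indices on coordinates will now be written as subscripts.
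Let $W$ be a vector space with a nondegenerate symmetric form $(\,,\,)$, and let $A$ be a skew
endomorphism of $W$. On $\M=\K\times W\times\K$, with coordinates $(t_1,x,t_m)$, put
\[
F=\frac12t_1^2t_m+\frac12t_1(x,x)\,,\qquad
E=t_1\frac{\partial}{\partial t_1}+Ax\cdot\frac{\partial}{\partial x}
-t_m\frac{\partial}{\partial t_m}\,.
\]
Then $\eta=2\,dt_1dt_m+(dx,dx)$ and $E(F)=F$. With $\omega=\partial/\partial t_m$ the
multiplication is
\[
u\circ v=(u,v)\,\omega\,,\qquad u\circ\omega=\omega\circ\omega=0\,,\qquad u,v\in W\,.
\]
It is associative, since any product of three vectors in $W\oplus\K\omega$ is zero. If
$\Sigma\subset W$ is flat and the field $Ax$ is tangent to it, then
$\N=\K\times\Sigma\times\K$ satisfies the hypotheses of Theorem 2.

\bigskip

\noindent{\bf Example} (A curved normal bundle) When $A=0$ any flat $\Sigma$ is allowed. Take the
torus
\[
(a,b)\longmapsto(e^{ia},e^{ib},e^{i(a+b)})
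\]
in Euclidean $\mathbb{R}^6=\mathbb{C}^3$, whose metric $da^2+db^2+(da+db)^2$ is constant. Its second
fundamental forms along the normals $(e^{ia},0,0)$ and $(0,e^{ib},0)$ are $-da^2$ and $-db^2$. The
covectors $da$ and $db$ are independent and have inner product $-1/3$, so the two shape operators
do not commute. By the Ricci equation the normal bundle of $\Sigma$, and hence that of $\N$, is
curved. Thus the parallel normal frame used in the appendix of [S1] need not exist, although this
does not affect the truth of the theorem.

\bigskip

\noindent{\bf Example} (A non-diagonalizable Euler field) Take $m=6$ and
\[
F=\frac12t_1^2t_6+t_1(t_2t_5+t_3t_4)\,,\qquad
E=t_1\frac{\partial}{\partial t_1}+t_2\frac{\partial}{\partial t_2}
-t_5\frac{\partial}{\partial t_5}-t_6\frac{\partial}{\partial t_6}\,,
\]
so that $\eta$ is antidiagonal and $E$ is diagonal. Let $\N$ be the part of the hypersurface
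$2t_2t_5+t_3^2=0$ given, for $\tau_4\neq0$, by
\[
\begin{array}{lll}
t_1=\tau_1\,,& t_2=\tau_4\,e^{\tau_3/\tau_4}\,,& t_3=\tau_4\,,\\[4pt]
t_4=\tau_2+\dfrac{\tau_3^2}{2\tau_4}+\dfrac{\tau_4}{2}\,,\quad&
t_5=-\dfrac12\tau_4\,e^{-\tau_3/\tau_4}\,,\quad& t_6=\tau_5\,.
\end{array}
\]
Substitution gives $\eta_\N=2\,d\tau_1d\tau_5+2\,d\tau_2d\tau_4+d\tau_3^2$, so these coordinates are
flat, and
\[
E|_\N=\tau_1\frac{\partial}{\partial\tau_1}-\tau_3\frac{\partial}{\partial\tau_2}
+\tau_4\frac{\partial}{\partial\tau_3}-\tau_5\frac{\partial}{\partial\tau_5}\,.
\]
The matrix of this field has a nilpotent Jordan block of size three. Hence linearity of the induced
Euler field, which is what is proved both in [S1] and here, cannot be strengthened to
diagonalizability.

\section{Conclusion}

The proof of Theorem 2 introduces no normal vector and no derivative of the embedding beyond the
second. This accounts for the saving over [S1], where the derivatives of the Euler field are first
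expressed through second fundamental forms and then cancelled by the Gauss equation.

Some of the length of [L] is due to its greater generality. Even when $e$ and $E$ are tangent,
however, its second proof uses the Levi-Civita connections of both manifolds and the Gauss formula.
It obtains homogeneity by rewriting $\Lie_E(\circ)=\circ$ with the help of potentiality and then
projecting, which requires a lemma on products of tangent and normal vectors, and it quotes the
linearity of the Euler field. In the proof above homogeneity needs no calculation on $\N$, and
linearity comes from the same lemma as the prepotential and the unity. The case of non-tangent $e$
or $E$ considered in [L] has not been treated here.

The examples suggest two questions:

\begin{itemize}
\item Which conditions on $\M$ and $\N$ ensure that a diagonalizable Euler field restricts to a
diagonalizable one?
\item Can the normal bundle of a natural Frobenius submanifold be curved when $\M$ is generically
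semisimple?
\end{itemize}

\section*{Bibliography}

\begin{itemize}

\item[{[D]}] Dubrovin, B., {\sl Geometry of 2D topological field theories}, in {\sl Integrable
Systems and Quantum Groups}, Lecture Notes in Mathematics {\bf 1620}, Springer (1996) 120--348.

\item[{[H]}] Hertling, C., {\sl Frobenius manifolds and moduli spaces for singularities},
Cambridge Univ. Press (2002).

\item[{[L]}] Lin, J., {\sl Natural Frobenius submanifolds}, arXiv:0708.3151.

\item[{[R]}] Reyes, F., {\sl Isomonodromic deformations along the caustic of a Dubrovin--Frobenius
manifold}, SIGMA {\bf 19} (2023) 092, arXiv:2209.01062.

\item[{[S1]}] Strachan, I.A.B., {\sl Frobenius submanifolds}, J. Geom. Phys. {\bf 38} (2001)
285--307. Numbering follows math/9912081.

\item[{[S2]}] Strachan, I.A.B., {\sl Frobenius manifolds: natural submanifolds and induced
bi-Hamiltonian structures}, Differential Geom. Appl. {\bf 20} (2004) 67--99, math/0201039.

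\item[{[Z]}] Zuber, J.-B., {\sl On Dubrovin topological field theories}, Mod. Phys. Lett. {\bf A9}
(1994) 749--760.

\end{itemize}

\end{document}
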